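\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Lattice bases and solitary bases]{Lattice Bases and Solitary Bases for Representations of Semisimple Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gelfand--Tsetlin basis is solitary and edge-minimal, and its supporting graph is a modular lattice. We show that in types $D$ and $E$ an irreducible representation with regular highest weight has no weight basis whose supporting graph is a lattice. On the other hand, we construct a solitary and edge-minimal basis in every irreducible representation of every semisimple Lie algebra. We also show that neither of these two properties implies the other.
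\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Gelfand--Tsetlin bases beyond type $A$}

In the Gelfand--Tsetlin basis \cite{GT} of an irreducible representation of $\fsl_n$, each Chevalley generator acts by changing one entry of a pattern by one. The patterns form a distributive lattice, and the non-zero matrix coefficients lie on the edges of its Hasse diagram. Proctor \cite{P} used this to prove a conjecture of Stanley on the Sperner property of these lattices.

Donnelly \cite{D03} isolated several properties of this basis which make sense for any semisimple Lie algebra, and began a search for bases which share them. In this paper we determine whether such bases always exist.

\subsection{Supporting graphs and extremal bases}

The \emph{supporting graph} of a weight basis records the positions of the non-zero matrix coefficients of the Chevalley generators. The basis is \emph{solitary} if this graph determines it up to rescaling. It is \emph{edge-minimal} if no proper subgraph is the supporting graph of another weight basis. It is a \emph{modular lattice basis} if the graph is the Hasse diagram of a modular lattice.

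In \cite{D03}, bases with all three properties are exhibited for the irreducible representations of $\fsl_n$, the fundamental representations of $\fsp_{2n}$, and the irreducible representations with one-dimensional weight spaces. Later work treats the adjoint representations \cite{D06} and several families in rank two \cite{ADLP,DLP}. Hersh and Lenart \cite{HL} showed how to recover the Gelfand--Tsetlin basis from its graph by a combinatorial algorithm.

These results leave three basic questions which, to our knowledge, have remained open.
\begin{enumerate}
\item Does every irreducible representation have a modular lattice basis?
\item Does every irreducible representation have a solitary basis?
\item Are the solitary and edge-minimal properties equivalent?
\end{enumerate}

\subsection{Existence and non-existence}

The answer to the first question is no. In types $D$ and $E$, no supporting graph of a representation with regular highest weight is a lattice, modular or otherwise (Theorem \ref{th:lattice}). The reason is local. Attach to each edge the product of its two matrix coefficients. In a lattice, the products on four parallel edges of a cube satisfy a multiplicative identity, while the $\fsl_2$ relations impose additive ones. We show that a trivalent node of the Dynkin diagram forces a cube on which these identities are incompatible.

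The answer to the second question is yes, in all types (Theorem \ref{th:solitary}). The solitary bases of \cite{D03} are found family by family, with the help of branching rules. We use Gram--Schmidt orthogonalization instead. This is a standard way to compute in a representation, and the new point is that the zeros it creates determine the basis.

The answer to the third question is no, and both implications fail (Theorem \ref{th:independent}).

\section{Weight bases and supporting graphs}

In this section we recall the definitions of \cite{D03} and state our results.

\subsection{Notation}\label{se:notation}

Let $\g$ be a complex semisimple Lie algebra with simple roots $\alpha_i$, fundamental weights $\omega_i$ and Chevalley generators $e_i,f_i,h_i$. Throughout, $V=V(\lambda)$ is the finite-dimensional irreducible representation with highest weight $\lambda$, and $V_\mu$ is its $\mu$ weight space.

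Let $B$ be a basis of $V$ consisting of weight vectors. For $x,y\in B$, let $F_i(x,y)$ be the coefficient of $y$ in $f_ix$, and let $E_i(y,x)$ be the coefficient of $x$ in $e_iy$. The {\bf supporting graph} $\Gamma(B)$ has vertex set $B$. It has an edge $x\to y$ of colour $i$ whenever at least one of these two numbers is non-zero. In that case $\wt y=\wt x-\alpha_i$. We call $x$ a {\bf parent} of $y$ and $y$ a {\bf child} of $x$ of colour $i$, and we define the {\bf edge product}
$$\pi(x,y):=F_i(x,y)E_i(y,x).$$

We order $B$ by $y\le x$ if there is a directed path from $x$ to $y$. The {\bf depth} of $x$ is the height of $\lambda-\wt x$. Each edge increases depth by one, so $\Gamma(B)$ is the Hasse diagram of this order.

Suppose $z\in B$ has positive depth. Since $V$ is irreducible, $z$ lies in $\sum_i f_iV$ and is not killed by all the $e_i$. Hence
\begin{equation}\label{eq:irreducible}
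F_j(x,z)\ne0 \ \text{ and }\ E_i(z,x')\neq 0 \quad\text{for some } i,j \text{ and some } x,x'\in B.
\end{equation}
In particular $\Gamma(B)$ is connected.

\subsection{Extremal properties}

Two weight bases are {\bf equivalent} if they determine the same set of lines in $V$. Isomorphisms of graphs are required to preserve directions and colours.

\begin{Definition}
A weight basis $B$ of $V$ is
\begin{enumerate}
\item a {\bf lattice basis} if the poset $B$ is a lattice, and a {\bf modular lattice basis} if this lattice is modular,
\item {\bf solitary} if every weight basis $C$ of $V$ with $\Gamma(C)\cong\Gamma(B)$ is equivalent to $B$,
\item {\bf edge-minimal} if there is no weight basis $C$ of $V$ such that $\Gamma(C)$ is isomorphic to a proper subgraph of $\Gamma(B)$.
\end{enumerate}
\end{Definition}

\subsection{Main results}

\begin{Theorem}\label{th:lattice}
Let $\g$ be of type $D_n$ ($n\ge4$), $E_6$, $E_7$ or $E_8$. Suppose that $\la\lambda,h_i\ra>0$ when $i$ is the trivalent node or one of its three neighbours. Then $V(\lambda)$ has no lattice basis.
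\end{Theorem}

The Gelfand--Tsetlin basis is a modular lattice basis \cite{D03}, so we obtain the following.

\begin{Corollary}
Let $\g$ be simple and simply-laced, and let $\lambda$ be a regular dominant weight. Then $V(\lambda)$ has a modular lattice basis if and only if $\g$ is of type $A$.
\end{Corollary}

\begin{Theorem}\label{th:solitary}
For every semisimple $\g$ and every dominant weight $\lambda$, the representation $V(\lambda)$ has a weight basis which is both solitary and edge-minimal. It can be chosen so that the Chevalley generators have rational matrices and all edge products are positive.
\end{Theorem}

\begin{Theorem}\label{th:independent}
The adjoint representation of $\fso_8$ has an edge-minimal basis which is not solitary. The representation $V(\omega_1+\omega_3)$ of $\fsl_6$ has a solitary basis which is not edge-minimal.
\end{Theorem}

We prove Theorem \ref{th:lattice} in sections \ref{se:basic} and \ref{se:rank3}, Theorem \ref{th:solitary} in section \ref{se:solitary}, and Theorem \ref{th:independent} in section \ref{se:examples}.

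\section{The basic relations}\label{se:basic}

In this section $B$ is a lattice basis of $V$. We translate the relations $[e_i,f_j]=\delta_{ij}h_i$ into identities between edge products. Identities (\ref{eq:crossing}) and (\ref{eq:diamond}) below are the crossing and diamond relations used by Donnelly and his collaborators (see \cite{ADLP,DLP}). We include proofs because we assume neither modularity nor the non-vanishing of any coefficient.

\subsection{The crossing relation}

Taking the coefficient of $x$ in $[e_i,f_i]x=h_ix$ gives
\begin{equation}\label{eq:crossing}
\sum_{y}\pi(x,y)-\sum_{p}\pi(p,x)=\la\wt x,h_i\ra ,
\end{equation}
where $y$ runs over the children of $x$ of colour $i$, and $p$ runs over its parents of colour $i$.

\subsection{The diamond relation}

If two distinct vertices $x,x'$ have a common child $z$, then $z\le x\wedge x'<x$, so $z=x\wedge x'$. In the same way a common parent equals $x\vee x'$. Thus common children and common parents are unique when they exist.

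\begin{Lemma}\label{lem:diamond}
All edge products of $B$ are non-zero. Two distinct vertices $x,x'$ have a common parent $p$ if and only if they have a common child $z$. In this case $p\to x$ has the same colour as $x'\to z$, the edge $p\to x'$ has the same colour as $x\to z$, and
\begin{equation}\label{eq:diamond}
\pi(p,x)\,\pi(p,x')=\pi(x,z)\,\pi(x',z).
\end{equation}
\end{Lemma}

\begin{proof}
For $x\ne x'$, the coefficients of $x'$ in $e_if_jx$ and $f_je_ix$ agree. By the uniqueness just noted, this says that
\begin{equation}\label{eq:twoterm}
F_j(x,z)\,E_i(z,x')=E_i(x,p)\,F_j(p,x').
\end{equation}
Here the left side is read as zero if there is no common child, and the right side as zero if there is no common parent.

We prove the first claim by induction on depth. Suppose that it holds for all edges ending at depth at most $d$. Let $x\ne x'$ have depth $d$ and a common parent $p$, and let $i,j$ be the colours of $p\to x$ and $p\to x'$. The right side of (\ref{eq:twoterm}) is then non-zero, and it remains so after exchanging $(x,i)$ and $(x',j)$. Hence $x$ and $x'$ have a common child $z$, the colours are as claimed, and $\pi(x,z)$ and $\pi(x',z)$ are non-zero.

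Now let $z$ be any vertex of depth $d+1$, and choose $x,x'$ as in (\ref{eq:irreducible}). If $x=x'$, then $\pi(x,z)\neq0$. If $x\ne x'$, then they have a common parent by (\ref{eq:twoterm}), and again $\pi(x,z)\ne0$. Let $x''\neq x$ be any parent of $z$. One of the two coefficients on $x''\to z$ is non-zero, so the left side of (\ref{eq:twoterm}) is non-zero for one of the pairs $(x,x'')$ and $(x'',x)$, with the appropriate colours. Thus $x$ and $x''$ have a common parent, and $\pi(x'',z)\ne0$. This completes the induction.

The other claims now follow from (\ref{eq:twoterm}). To get (\ref{eq:diamond}), multiply (\ref{eq:twoterm}) by the same equation with $(x,i)$ and $(x',j)$ exchanged.
\end{proof}

\subsection{Cubes}

The next lemma is the obstruction on which Theorem \ref{th:lattice} rests.

\begin{Lemma}\label{lem:cube}
Suppose $\g$ is simply-laced. Let $x_1,x_2,x_3$ be distinct children of a vertex $p$. Assume that $x_3$ has colour $i$, and that the colours of $x_1$ and $x_2$, which may be equal, are adjacent to $i$ in the Dynkin diagram. Then at least one of the vertices $p$, $x_1$, $x_2$, $x_1\wedge x_2$ lies on two or more edges of colour $i$.
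\end{Lemma}

\begin{proof}
Put $y=x_1\wedge x_2$, and $y_k=x_k\wedge x_3$ for $k=1,2$. By Lemma \ref{lem:diamond} these meets are common children. The weight of $y$ differs from those of $y_1$ and $y_2$. Also $y_1\ne y_2$, since $y$ is the only common child of $x_1$ and $x_2$.

Any two of $y,y_1,y_2$ have a common parent and hence a common child. This child is their meet $z=x_1\wedge x_2\wedge x_3$. So we have a cube in $\Gamma(B)$. Its four edges of colour $i$ have products
$$t=\pi(p,x_3),\qquad t_1=\pi(x_1,y_1),\qquad t_2=\pi(x_2,y_2),\qquad t'=\pi(y,z).$$
Applying (\ref{eq:diamond}) to the two faces which contain none of these edges, we may set
\begin{align*}
M&:=\pi(p,x_1)\pi(p,x_2)=\pi(x_1,y)\pi(x_2,y),\\
N&:=\pi(x_3,y_1)\pi(x_3,y_2)=\pi(y_1,z)\pi(y_2,z).
\end{align*}
The other four faces give
$$\pi(p,x_k)\,t=t_k\,\pi(x_3,y_k)\quad\text{and}\quad \pi(x_k,y)\,t_k=t'\,\pi(y_k,z)\qquad(k=1,2).$$
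Multiplying over $k$, we get $Mt^2=t_1t_2N$ and $Mt_1t_2=t'^2N$. All these numbers are non-zero, so
\begin{equation}\label{eq:cube}
tt'=\pm\, t_1t_2.
\end{equation}

Suppose that each of $p,x_1,x_2,y$ lies on only one edge of colour $i$, and let $m=\la\wt p,h_i\ra$. Then (\ref{eq:crossing}) gives $t=m$, $t_1=t_2=m+1$ and $t'=m+2$. So (\ref{eq:cube}) becomes $(m+1)^2-1=\pm(m+1)^2$, which has no integer solution.
\end{proof}

\section{The rank 3 obstruction}\label{se:rank3}

In this section we prove Theorem \ref{th:lattice}. Let $\g$ and $\lambda$ be as in its statement, and suppose that $B$ is a lattice basis of $V(\lambda)$.

\subsection{Inward and outward nodes}

Let $J$ consist of the trivalent node and its neighbours. The kernel of the map from the Verma module onto $V(\lambda)$ is generated in the weights $\lambda-(\la\lambda,h_i\ra+1)\alpha_i$. So if $\gamma$ is a sum of distinct simple roots from $J$, then $\dim V_{\lambda-\gamma}$ is the number of ways to write $\gamma$ as a sum of positive roots.

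Let $v\in B$ be the vertex of weight $\lambda$. For $j\in J$ it has exactly one child $v_j$ of colour $j$. For distinct $j,k\in J$ we write $v_{jk}$ for the common child of $v_j$ and $v_k$.

Now let $k$ be the trivalent node and let $j$ be a neighbour of $k$. There are two vertices of weight $\lambda-\alpha_j-\alpha_k$. One is $v_{jk}$, and we call the other $w_j$. The vertex $w_j$ has a parent, but it is not a common child of $v_j$ and $v_k$. So it has exactly one parent. We say that $j$ is {\bf inward} if this parent is $v_j$, and {\bf outward} if it is $v_k$.

In the next two subsections we number the trivalent node $2$, and we number two of its neighbours $1$ and $3$. We set $\mu:=\lambda-\alpha_1-\alpha_2-\alpha_3$. There are four vertices of weight $\mu$, and their parents are among
\begin{equation}\label{eq:five}
v_{12},\quad w_1,\quad v_{23},\quad w_3,\quad v_{13}.
\end{equation}
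We will use Lemma \ref{lem:diamond} without further comment.

\subsection{Two outward nodes}

\begin{Proposition}\label{prop:out}
The nodes $1$ and $3$ are not both outward.
\end{Proposition}

\begin{proof}
Suppose they are. Then $v_2$ has the children $v_{12},w_1$ of colour $1$ and the children $v_{23},w_3$ of colour $3$. So for $u\in\{v_{12},w_1\}$ and $u'\in\{v_{23},w_3\}$ there is a common child $u\wedge u'$ of weight $\mu$.

The common child of $v_{12}$ and $w_1$ has weight $\lambda-2\alpha_1-\alpha_2\ne\mu$, and similarly for $v_{23}$ and $w_3$. Hence the four vertices $u\wedge u'$ are distinct, and they are all the vertices of weight $\mu$.

The parents of $v_{13}$ are $v_1$ and $v_3$, while the only parent of $w_1$ or $w_3$ is $v_2$. Therefore $v_{13}$ has no common child with $w_1$ or with $w_3$. So its only child of colour $2$ is $v_{12}\wedge v_{23}$. The only children of colour $2$ of $v$, $v_1$, $v_3$ are $v_2$, $v_{12}$, $v_{23}$ respectively. None of $v,v_1,v_3,v_{13}$ has a parent of colour $2$. This contradicts Lemma \ref{lem:cube} for $p=v$ and $(x_1,x_2,x_3)=(v_1,v_3,v_2)$.
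\end{proof}

\subsection{Two inward nodes}

We first need a small piece of a branching rule.

\begin{Lemma}\label{lem:branch}
No non-zero vector of weight $\mu-\alpha_2$ is killed by both $e_1$ and $e_2$.
\end{Lemma}

\begin{proof}
Let $\mathfrak l$ be the Levi subalgebra with simple roots $\alpha_1,\alpha_2$, and let $V'=U(\mathfrak l)v$. Let $\mathfrak m\subset \g$ be the $\mathfrak l$-submodule with weights
$$-\alpha_3,\qquad -\alpha_2-\alpha_3,\qquad -\alpha_1-\alpha_2-\alpha_3.$$
By the PBW theorem, the $\mathfrak l$-module $\bigoplus_{a,b}V_{\lambda-a\alpha_1-b\alpha_2-\alpha_3}$ is a quotient of $\mathfrak m\otimes V'$. The highest weight of any irreducible summand of $\mathfrak m\otimes V'$ is the sum of $\lambda$ and a weight of $\mathfrak m$. The weight $\mu-\alpha_2$ is not of this form.
\end{proof}

\begin{Proposition}\label{prop:in}
The nodes $1$ and $3$ are not both inward.
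\end{Proposition}

\begin{proof}
Suppose they are. The sets of parents of the five vertices (\ref{eq:five}) are then, in order,
$$\{v_1,v_2\},\quad\{v_1\},\quad\{v_2,v_3\},\quad\{v_3\},\quad\{v_1,v_3\}.$$
The common child $y:=v_{12}\wedge w_1$ has weight $\lambda-\alpha_1-2\alpha_2\neq\mu$, and similarly $v_{23}\wedge w_3$ does not have weight $\mu$. Listing the remaining pairs with a common parent, we see that the vertices of weight $\mu$ with at least two parents are
$$a=v_1\wedge v_2\wedge v_3,\qquad a_1=w_1\wedge v_{13},\qquad a_3=w_3\wedge v_{13}.$$
They are distinct. Indeed, $a=a_1$ would force $a=y$, the case $a=a_3$ is symmetric, and $a_1\ne a_3$ because $w_1$ and $w_3$ have no common parent.

So exactly one vertex of weight $\mu$ has a single parent. After exchanging $1$ and $3$ if necessary, we may assume that this parent is neither $v_{12}$ nor $w_1$. Then the only children of colour $3$ of $v_1$, $v_{12}$, $w_1$ are $v_{13}$, $a$, $a_1$ respectively.

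We claim that $y$ also has only one child of colour $3$. Any parent of $y$ other than $w_1$ shares a parent with $w_1$, so it is a child of $v_1$ of colour $2$. Hence the parents of $y$ are $v_{12}$ and $w_1$. Let $z$ be a child of $y$ of colour $3$. It has weight $\mu-\alpha_2$, so by Lemma \ref{lem:branch} it has a parent $u\ne y$. Then $u$ is a child of colour $3$ of a parent of $y$, so $u=a$ or $u=a_1$. In both cases
$$z=y\wedge u=v_{12}\wedge w_1\wedge v_{13},$$
which proves the claim.

None of $v_1,v_{12},w_1,y$ has a parent of colour $3$. This contradicts Lemma \ref{lem:cube} for $p=v_1$ and $(x_1,x_2,x_3)=(v_{12},w_1,v_{13})$.
\end{proof}

\subsection{Proof of Theorem \ref{th:lattice}}

Among the three neighbours of the trivalent node, either two are inward or two are outward. Propositions \ref{prop:out} and \ref{prop:in} exclude both possibilities. \qed

\begin{Remark}
Some hypothesis on $\lambda$ is needed, since minuscule and adjoint representations have modular lattice bases \cite{D03,D06}. Our argument uses the trivalent node, and it does not decide which representations of types $B$, $C$, $F$ and $G$ have lattice bases.
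\end{Remark}

\section{Solitary bases}\label{se:solitary}

In this section $\g$ is an arbitrary semisimple Lie algebra.

\subsection{Subordinate bases}

Let $B$ and $C$ be weight bases of $V$. We say that $C$ is {\bf subordinate} to $B$ if there is a bijection $\phi:C\to B$ which takes each edge of $\Gamma(C)$ to an edge of $\Gamma(B)$ with the same direction and colour. If every basis subordinate to $B$ is equivalent to $B$, then $B$ is both solitary and edge-minimal.

\begin{Lemma}\label{lem:weights}
Such a bijection $\phi$ preserves weights.
\end{Lemma}

\begin{proof}
The function $c\mapsto\wt\phi(c)-\wt c$ takes the same value at both ends of each edge of $\Gamma(C)$. This graph is connected, so the function is constant. Its sum over $C$ is zero, so it vanishes.
\end{proof}

\subsection{The contravariant form}

Fix a highest weight vector $v$, and let $V_\Q$ be the rational span of the vectors $f_{i_1}\cdots f_{i_r}v$. This is a rational form of $V$ which is stable under all $e_i$ and $f_i$. There is a unique symmetric bilinear form on $V$ with $(v,v)=1$ and $(f_ix,y)=(x,e_iy)$ for all $i$. Distinct weight spaces are orthogonal, and the form is rational and positive definite on $V_\Q$ \cite[\S9.4 and Theorem 11.7]{K}.

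Given a weight basis $C$, let $\{c^*\}_{c\in C}$ denote the dual basis for this form. For $x,y\in C$ we have
\begin{equation}\label{eq:dual}
F_i(x,y)=(f_ix,y^*)\quad\text{and}\quad E_i(y,x)=(f_ix^*,y).
\end{equation}
In particular, suppose that $x^*$ is proportional to $x$. Then there is no edge $x\to y$ of colour $i$ if and only if $f_ix$ is orthogonal to both $y$ and $y^*$.

\begin{Lemma}\label{lem:rigid}
Let $H$ be a vector space with a non-degenerate symmetric bilinear form. Let $b_1,\dots,b_m$ be an orthogonal basis, and let $c_1,\dots,c_m$ be any basis. Suppose that for each $k$ there is a set $R_k\subset H$ such that
\begin{enumerate}
\item $R_k$ is orthogonal to $b_k$, $c_k$ and $c_k^*$,
\item $R_k\cup\{b_{k+1},\dots,b_m\}$ spans a hyperplane.
\end{enumerate}
Then $c_k$ and $c_k^*$ are proportional to $b_k$ for all $k$.
\end{Lemma}

\begin{proof}
We use descending induction on $k$. For $l>k$ we have $(c_k,c_l^*)=(c_k^*,c_l)=0$, so $c_k$ and $c_k^*$ are orthogonal to $b_l$. Hence $b_k$, $c_k$ and $c_k^*$ are all orthogonal to the hyperplane in (2).
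\end{proof}

\subsection{Proof of Theorem \ref{th:solitary}}

We construct an orthogonal basis $B_\mu\subset V_\Q$ of each weight space by induction on depth, beginning with $B_\lambda=\{v\}$. For $\mu\ne\lambda$, the vectors $f_ix$ with $x\in B_{\mu+\alpha_i}$ span $V_\mu$. Choose a basis
$$r_1=f_{i_1}x_1,\quad\dots,\quad r_m=f_{i_m}x_m$$
from among them. Let $B_\mu=\{b_1,\dots,b_m\}$ be its Gram--Schmidt orthogonalization, without normalization, and let $B=\bigcup_\mu B_\mu$.

Since $B\subset V_\Q$, the matrix coefficients are rational. By (\ref{eq:dual}), there is an edge $x\to y$ of colour $i$ exactly when $(f_ix,y)\ne0$, and then
$$\pi(x,y)=\frac{(f_ix,y)^2}{(x,x)(y,y)}>0.$$
In particular, there is no edge $x_l\to b_k$ for $l<k$.

Let $C$ be subordinate to $B$ by means of $\phi$. We show by induction on depth that $\phi^{-1}(b)$ is proportional to $b$ for every $b\in B$. This is clear in depth zero. For the inductive step at the weight $\mu$, put $c_k=\phi^{-1}(b_k)$. By Lemma \ref{lem:weights} these vectors form a basis of $V_\mu$.

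By induction, both $\phi^{-1}(x_l)$ and its dual vector are proportional to $x_l$. For $l<k$ there is no edge from $\phi^{-1}(x_l)$ to $c_k$, so $r_l$ is orthogonal to $c_k$ and $c_k^*$. Now Lemma \ref{lem:rigid}, with $R_k=\{r_1,\dots,r_{k-1}\}$, shows that $c_k$ is proportional to $b_k$.

Thus $C$ is equivalent to $B$. It follows that $B$ is solitary and edge-minimal. \qed

\section{Examples}\label{se:examples}

The two examples in this section prove Theorem \ref{th:independent}. In each of them, a pattern of zeros leads to a quadratic equation for the basis of one weight space.

\begin{Example} (An edge-minimal basis which is not solitary.)
Let $V$ be the adjoint representation of $\fso_8$. Number the trivalent node $0$ and the other nodes $1,2,3$. Up to equivalence, a weight basis is given by a basis of the zero weight space $\h$. We identify $\h$ with $\h^*$ and scale the form so that $(\alpha_i,\alpha_i)=2$. By (\ref{eq:dual}), a basis vector $c\in\h$ is joined to the vertices of weights $\pm\alpha_i$ unless $(c,\alpha_i)=(c^*,\alpha_i)=0$. The other edges do not depend on the basis.

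The vectors $\beta_i=\alpha_i+\frac12\alpha_0$ for $i=1,2,3$ form a basis of $\alpha_0^\perp$, with
$$(\beta_i,\beta_i)=\tfrac32\quad\text{and}\quad(\beta_i,\beta_j)=-\tfrac12\quad(i\ne j).$$
Define $s,t>0$ by $s^2=(3+\sqrt5)/4$ and $t^2=(3-\sqrt5)/4$, so that $s^2+t^2=\frac32$ and $st=\frac12$. Comparing Gram matrices, we see that there are orthonormal bases $u_1,u_2,u_3$ and $u'_1,u'_2,u'_3$ of $\alpha_0^\perp$ such that
$$\beta_i=su_{i+1}-tu_{i+2}=tu'_{i+1}-su'_{i+2},$$
where indices are read cyclically in $\{1,2,3\}$.

Let $B$ and $B'$ be the weight bases given by $\{\alpha_0,u_1,u_2,u_3\}$ and $\{\alpha_0,u'_1,u'_2,u'_3\}$. They have the same graph. The vector $\alpha_0$ lies on edges of all four colours, and $u_k$ and $u_k'$ lie on edges of the two colours other than $0$ and $k$. An equivalence would have to match $u_1$ with $\pm u_1'$, since these are the only vectors of the two orthonormal bases which are orthogonal to $\beta_1$. But $(u_1,\beta_3)=s$ and $(u_1',\beta_3)=t$. So $B$ is not solitary.

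Now let $C$ be subordinate to $B$, with $c_0,c_1,c_2,c_3$ corresponding to $\alpha_0,u_1,u_2,u_3$. For $k\ge1$, the vectors $c_k$ and $c_k^*$ are orthogonal to $\alpha_0$ and $\beta_k$. It follows that $c_0$ and $c_0^*$ are proportional to $\alpha_0$, so $c_0$ lies on edges of all four colours. For $\{i,j,k\}=\{1,2,3\}$ we have
$$-\tfrac12=(\beta_i,\beta_j)=\sum_{l=0}^3(\beta_i,c_l^*)(c_l,\beta_j)=(\alpha_i,c_k^*)(c_k,\alpha_j).$$
So $c_k$ lies on edges of colours $i$ and $j$. Thus $\Gamma(C)$ has all the edges of $\Gamma(B)$, and $B$ is edge-minimal.
\end{Example}

\begin{Example} (A solitary basis which is not edge-minimal.)
Let $\g=\fsl_6$, and realize $V=V(\omega_1+\omega_3)$ as the kernel of the wedge product $\C^6\otimes\Lambda^3\C^6\to\Lambda^4\C^6$. Let $\epsilon_1,\dots,\epsilon_6$ be the standard basis of $\C^6$, and write $\epsilon_J$ for wedge products in increasing order. The form in which the vectors $\epsilon_a\otimes\epsilon_J$ are orthonormal is contravariant.

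The weights of multiplicity greater than one correspond to the subsets $I=\{i_1<i_2<i_3<i_4\}$ of $\{1,\dots,6\}$. Taking coordinates with respect to the vectors $(-1)^{k-1}\epsilon_{i_k}\otimes\epsilon_{I\setminus i_k}$ identifies each $V_I$ isometrically with
$$H=\{(a_1,a_2,a_3,a_4)\in\C^4: a_1+a_2+a_3+a_4=0\}.$$
Put $\gamma_1=(1,-1,0,0)$, $\gamma_2=(0,1,-1,0)$ and $\gamma_3=(0,0,1,-1)$. The edges at the weight $I$ come from two kinds of maps and their adjoints.
\begin{itemize}
\item If $I'$ is obtained from $I$ by replacing $i$ with $i+1\notin I$, then $f_i:V_I\to V_{I'}$ is the identity of $H$. We call $I$ and $I'$ neighbours.
\item If $i_k=i$ and $i_{k+1}=i+1$, then $e_i$ and $f_i$ map $V_I$ to one-dimensional weight spaces by pairing with $\gamma_k$.
\end{itemize}

Write $[x,y,z]:=x\gamma_1+y\gamma_3+z(1,1,-1,-1)$. In these coordinates the form is $2(xx'+yy'+2zz')$, and $2\gamma_2=[-1,-1,1]$. Consider the following ordered orthogonal bases of $H$.
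\begin{align*}
T&=([1,0,0],\ [0,-1,1],\ [0,2,1]),\\
T'&=([0,1,0],\ [-1,0,1],\ [2,0,1]),\\
S&=([1,1,0],\ [1,-1,0],\ [0,0,1]),\\
G&=([1,3,-3],\ [6,4,3],\ [3,-3,-1]),\\
G_0&=([1,0,0],\ [0,1,0],\ [0,0,1]).
\end{align*}
We define a weight basis $B$ by using $T$ for $I=1234$, $1235$ and $1245$, using $T'$ for all $I$ containing $6$, using $S$ for $I=2345$, and using $G$ for $I=1345$. We define $B_0$ in the same way, with $G_0$ in place of $G$.

The neighbours of $1345$ are $1245$, $1346$ and $2345$. So the edges at this weight record the non-zero pairings with $\gamma_2$, $\gamma_3$ and the vectors of $T$, $T'$ and $S$. The vectors of $G=(g_1,g_2,g_3)$ pair non-trivially with $[1,0,0]$, $[0,1,0]$ and $[0,0,1]$. Their other pairings, divided by $2$, are as follows.
{\small
$$\begin{array}{c|ccccccc}
 &[0,2,1]&[-1,0,1]&[1,1,0]&[0,-1,1]&[2,0,1]&[1,-1,0]&2\gamma_2\\ \hline
g_1&0&-7&4&-9&-4&-2&-10\\
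g_2&14&0&10&2&18&2&-4\\
g_3&-8&-5&0&1&4&6&-2
\end{array}$$}%
Thus the only zeros are $(g_k,r_k)=0$, where $r_1=[0,2,1]$, $r_2=[-1,0,1]$ and $r_3=[1,1,0]$. The basis $G_0$ has these three zeros and also others. Hence $\Gamma(B_0)$ is a proper subgraph of $\Gamma(B)$, and $B$ is not edge-minimal.

To see that $B$ is solitary, it is enough to show that a basis $C$ subordinate to $B$ is equivalent to $B$ or to $B_0$. At each of the weights $1234$, $3456$ and $2345$, the graph records the pairings with all three $\gamma_k$. We apply Lemma \ref{lem:rigid} at these weights, with $(R_1,R_2,R_3)$ equal to
$$(\emptyset,\{\gamma_1\},\{\gamma_1,\gamma_2\}),\qquad(\emptyset,\{\gamma_3\},\{\gamma_2,\gamma_3\}),\qquad(\emptyset,\{\gamma_2\},\{\gamma_1,\gamma_3\})$$
respectively. It shows that $C$ agrees with $B$ there, up to scalars.

If two neighbours carry the same basis of $H$ in $B$, then the edges between them form a matching. So if $C$ agrees with $B$ at one of them, it does so at the other. Every $I\ne1345$ is connected to one of our three weights by a chain of such neighbours. Hence $C$ agrees with $B$ away from $1345$.

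Let $c_1,c_2,c_3\in C$ correspond to $g_1,g_2,g_3$. Then $c_k$ and $c_k^*$ lie in $r_k^\perp$. The lines in $r_1^\perp$, $r_2^\perp$ and $r_3^\perp$ are spanned by
$$[X,1,-1],\qquad[2,Y,1],\qquad[1,-1,Z]\qquad(X,Y,Z\in\C\cup\{\infty\}),$$
where the value $\infty$ gives the corresponding vector of $G_0$. Orthogonality between two such lines is expressed by the three bijections
$$Y=2-2X,\qquad Z=\tfrac12Y-1,\qquad X=1+2Z,$$
each of which fixes $\infty$. Their composite is $X\mapsto1-2X$. Since
$$c_1\perp c_2^*\perp c_3\perp c_1^*\perp c_2\perp c_3^*\perp c_1,$$
the parameter of $c_1$ determines the other five lines, and it is fixed by the square $X\mapsto4X-1$ of this composite. So $X=\frac13$ or $X=\infty$. These two values give $G$ and $G_0$ respectively. Since $\Gamma(B_0)$ has fewer edges than $\Gamma(B)$, the basis $B$ is solitary.
\end{Example}

\end{document}
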